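\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}

\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\fc{\mathfrak c}
\newcommand\fm{\mathfrak m}
\newcommand\fM{\mathfrak M}
\newcommand\Br{\operatorname{Br}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Spin{\operatorname{Spin}}

\title[Search bounds, quadratic forms, and orthogonal bundles]
{Search bounds, quadratic forms, and orthogonal bundles on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

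\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic different from $2$. We prove that two
quadratic forms with coefficients of degree at most $d$ in $k[x,y]$ which are
isometric over $k(x,y)$ are related by an isometry of degree $O(d\log d)$.
The constant is explicit and depends only on the dimension of the forms.
For zeros of quadratic forms over $k(x,y)$, Prestel showed that there is no
bound at all.

As an application, we determine all triples $(m,r,i)$ for which Cassels'
theorem on small zeros has an analogue, uniform in $k$, for $i$-dimensional
totally isotropic subspaces of $r$-dimensional forms over $k(x_1,\dots,x_m)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

By a theorem of Cassels \cite{Cas55}, an isotropic quadratic form over $\Q$
has a zero whose height is explicitly bounded in terms of the coefficients.
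Such \emph{search bounds} are also known for totally isotropic subspaces over
number fields \cite{Sch,Vaa} and for equivalences of integral forms
\cite{LM}; see \cite{Fuk} for a survey. Over function fields the height is a
degree. Prestel \cite{Pre} proved the analogue of Cassels' theorem over
$k(x)$, with a bound independent of $k$, and Pfister \cite{Pfi} extended it to
function fields of curves.

Prestel also found that the theorem fails in two variables. There are
isotropic forms over $\R(x,y)$, of fixed dimension and with coefficients of
degree at most $2$, whose smallest zeros have arbitrarily large degree. This
leaves the problem of deciding which search bounds survive in several
variables, and in particular whether there is one for isometries. We solve this
problem for rational function fields.

Throughout, fields have characteristic different from $2$, logarithms are
natural, and $d\geqslant 1$. A \emph{form of degree $\leqslant d$} over
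$k[x_1,\dots,x_m]$ is a symmetric matrix with nonzero determinant whose
entries are polynomials of total degree at most $d$. Its \emph{dimension} is
the size of the matrix.

\begin{thm}[=Theorem \ref{thm_isometry}]\label{intro_isometry}
Let $B_1$ and $B_2$ be forms of dimension $n$ and degree $\leqslant d$ over
$k[x,y]$ which are isometric over $k(x,y)$. Then there are a nonzero
$p\in k[x,y]$ and a matrix $P$ over $k[x,y]$ with
\[ P^{T}B_2P=p^2B_1\,,\]
such that $p$ and the entries of $P$ have degree at most
$18\,n^{3/2}d\,(\log(nd)+7)$.
\end{thm}

For fixed $n$ this is optimal up to the logarithm. Indeed, if $B_2$ is the
identity and $B_1=\operatorname{diag}(g^2,1,\dots,1)$, then some entry of $P$
has degree at least $\deg g$. We do not know whether the logarithm can be
removed over arbitrary fields.

Theorem \ref{intro_isometry} follows from a statement about hyperbolic forms.
The \emph{height} $h(\Lambda)$ of a subspace
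$\Lambda\subset k(x_1,\dots,x_m)^r$ is the largest degree of its Pl\"ucker
coordinates, once these are scaled to be coprime polynomials. A
\emph{Lagrangian} is a totally isotropic subspace of half the dimension.

\begin{thm}[=Theorem \ref{thm_lagrangian}]\label{intro_lagrangian}
A form of dimension $2n$ and degree $\leqslant d$ over $k[x,y]$ which is
hyperbolic over $k(x,y)$ has a Lagrangian of height at most
$18\,n^{3/2}d\,(\log(nd)+6)$.
\end{thm}

\subsection{Structure of the proof of the main result}

The proof of Theorem \ref{intro_lagrangian} has two parts.

\subsubsection{A unimodular lattice}
We first extend the form to an orthogonal vector bundle $V$ on $\PP^2$ which
is trivial on a line and has $c_2(V)=O(n^2d^2)$. The main point is to control
$c_2$ while removing the discriminant curve, which may be singular and
nonreduced. It then remains to find a Lagrangian subsheaf of $V$ whose degree
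is not too negative.

\subsubsection{Descent to the trivial bundle}
We do not look for this subsheaf directly. A class in $H^1(V(-j))$ defines an
orthogonal bundle $W$ with an isotropic subbundle $A=\cO(-j)$ such that
$A^\perp/A=V$. The rank goes up by $2$, the second Chern class goes down by
$j^2$, and a Lagrangian of $W$ gives one of $V$ with a loss of at most $j$ in
the degree. This operation is linear, so it is available over any field, and we
repeat it until the bundle is trivial.

Taking $j=1$ at each step costs $c_2(V)$, which is quadratic in $d$. We take
$j$ close to the positive root of the Hilbert polynomial of the current
bundle. Then $j$ decreases like the inverse of the rank, and the total cost is
a harmonic sum. To keep the bundles trivial on a line, we deform each of them
to a general one before extending it, and we specialize the Lagrangian
afterwards.

\subsection{Applications to search bounds in several variables}

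Let $m\geqslant 1$ and $1\leqslant i\leqslant r/2$. We call the triple
$(m,r,i)$ \emph{bounded} if for every $d$ there is an $H$ with the following
property. For every field $k$, every form of dimension $r$ and degree
$\leqslant d$ over $k[x_1,\dots,x_m]$ which has an $i$-dimensional totally
isotropic subspace over $k(x_1,\dots,x_m)$ has one of height at most $H$.

\begin{thm}[=Theorem \ref{thm_classification}]\label{intro_classification}
The triple $(m,r,i)$ is bounded if and only if one of the following holds:
\begin{itemize}
\item[(i)] $m=1$;
\item[(ii)] $m=2$ and $r\leqslant 2i+1$;
\item[(iii)] $m\geqslant 3$, $r\leqslant 2i+1$ and $r\leqslant 6$.
\end{itemize}
\end{thm}

The proof also shows that Theorem \ref{intro_isometry} has no analogue in
three variables, with any bound, already for $k=\R$, $n=4$ and $d=6$.

A polynomial in one variable which is a sum of squares of rational functions
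is a sum of equally many squares of polynomials \cite{Cas64}. In two variables
denominators are needed, and we can bound them over every field.

\begin{cor}\label{intro_squares}
Let $n$ be a power of $2$, and let $f\in k[x,y]$ of degree at most $d$ be a sum
of $n$ squares in $k(x,y)$. Then $p^2f=p_1^2+\dots+p_n^2$ for polynomials
$p\neq 0,p_1,\dots,p_n$ in $k[x,y]$ of degree at most
$18\,n^{3/2}d\,(\log(nd)+7)$.
\end{cor}

\subsection{Relations with previous works}

\subsubsection{Cassels, Prestel, Pfister}
The closest earlier results are those of \cite{Pre,Pfi}. Case (i) of Theorem
\ref{intro_classification} follows at once from \cite{Pre}, which also contains
the first unbounded triple. The argument on a curve in Proposition
\ref{prop_isotropic} is a version of the reflection argument of
\cite{Cas55,Pre,Pfi}. We know of no earlier search bound for isometries over
$k(x,y)$ with $k$ arbitrary.

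\subsubsection{Bundles on $\PP^2$}
Killing cohomology classes by extensions is Horrocks' method for constructing
monads, see \cite{BH}. Theorem \ref{thm_descent} can be read as a quantitative
form, for the plane, of Arason's theorem that the Witt group of $\PP^m_k$ is
that of $k$ \cite{Ara}. Proposition \ref{prop_vanishing} is an orthogonal
counterpart of part of the weak Brill--Noether theorem of G\"ottsche and
Hirschowitz \cite{GH}. We deduce it from the connectedness of instanton moduli
spaces \cite{BFG}.

\subsubsection{Real sums of squares}
For $k=\R$, degree bounds for sums of squares in two variables go back to
Hilbert \cite{Hil}; see \cite{BSSV} for recent work. These arguments use the
ordering of $\R$, and the point of Corollary \ref{intro_squares} is that $k$ is
arbitrary. Our negative results rest on the theorems of Colliot-Th\'el\`ene
\cite{CT} and Benoist \cite{Ben} on sums of three squares in $\R(x,y)$.

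\subsection{Plan of the paper}
In \S\ref{section_heights} we set up heights and orthogonal bundles. The
unimodular lattice is constructed in \S\ref{section_lattice}, and the descent
is carried out in \S\ref{section_descent}. In \S\ref{section_main} we prove
Theorems \ref{intro_isometry} and \ref{intro_lagrangian} and Corollary
\ref{intro_squares}. Theorem \ref{intro_classification} is proved in
\S\ref{section_applications}.

\section{Heights and orthogonal bundles}\label{section_heights}

In \S\ref{sub_heights} we record some operations which do not increase heights.
In \S\ref{sub_bundles} we translate heights into degrees of sheaves on $\PP^2$.
Standard facts on quadratic forms over fields can be found in \cite{Lam}.

\subsection{Heights}\label{sub_heights}

We write $\HH$ for the constant hyperbolic plane, with its basis of two
isotropic vectors.

\begin{lem}\label{lem_coordinates}
\leavevmode
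\begin{itemize}
\item[(i)] Intersecting a subspace with a coordinate hyperplane, or projecting
it along a coordinate axis, does not increase its height.
\item[(ii)] If $\HH\perp B$ has an $i$-dimensional totally isotropic subspace
of height $h$, with $i\geqslant2$, then $B$ has an $(i-1)$-dimensional one of
height at most $h$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the new nonzero Pl\"ucker coordinates are, up to sign, some of the old
ones. For (ii), let $\Lambda$ be the subspace and let $u$ be the first basis
vector of $\HH$. Intersect $\Lambda$ with $u^\perp$ and project along $u$. The
dimension drops by at most one, because $u\in\Lambda$ implies
$\Lambda\subset u^\perp$. If it does not drop, intersect with one more
coordinate hyperplane.
\end{proof}

\begin{lem}\label{lem_specialization}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue field
$k$. Let $\cE$ be a vector bundle on $\PP^m_R$ with a symmetric bilinear form
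with values in a line bundle. If $\cE_K$ has a totally isotropic subsheaf of
given rank and degree, then so does $\cE_k$.
\end{lem}

\begin{proof}
The intersection of the subsheaf with $\cE$ is totally isotropic and has
$R$-flat quotient. Its special fiber is therefore a totally isotropic subsheaf
of $\cE_k$ with the same Hilbert polynomial.
\end{proof}

Let $\cK$ be the constant sheaf of rational functions on $\PP^m$. A subspace
$\Lambda\subset k(x_1,\dots,x_m)^r$ and a coherent subsheaf $E\subset\cK^r$ of
rank $r$ define a saturated subsheaf $\Lambda\cap E$ of $E$. Taking
determinants gives
\begin{equation}\label{eq_height}
h(\Lambda)=-\deg(\Lambda\cap\cO^r)\,.
\end{equation}
If $E'\subset E$ also has rank $r$, then
\begin{equation}\label{eq_sublattice}
\deg(\Lambda\cap E)-\deg(E/E')\leqslant\deg(\Lambda\cap E')
\leqslant\deg(\Lambda\cap E)\,.
\end{equation}
By \eqref{eq_height} and Lemma \ref{lem_specialization} for $R=k[t]_{(t)}$, the
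least height of an $i$-dimensional totally isotropic subspace does not change
when $k$ is replaced by $k(t)$. So in bounding it we may assume that $k$ is
infinite.

\subsection{Orthogonal bundles}\label{sub_bundles}

Until the end of \S\ref{section_main} we work on $\PP^2$. An \emph{orthogonal
bundle} is a vector bundle $V$ with an everywhere nondegenerate symmetric form
$b\colon V\otimes V\to\cO$. We write $c(V)=c_2(V)=-\ch_2(V)$. If $V$ has rank
$2n$, then
\begin{equation}\label{eq_RR}
\chi(V(t))=n(t+1)(t+2)-c(V)\,,\qquad H^2(V(t))\simeq H^0(V(-t-3))^*\,.
\end{equation}

\begin{defn}
Let $V$ be an orthogonal bundle of rank $2n$. We denote by $\lambda(V)$ the
minimum of $-\deg I$ over the totally isotropic subsheaves $I\subset V$ of rank
$n$, with $\lambda(V)=+\infty$ if there is none. We say that $V$ is
\emph{standard} on a line $L$ if $V|_L$ is isometric to
$\cO_L\otimes\HH^{\perp n}$.
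\end{defn}

Lines are always defined over the ground field. A vector bundle $E$ which is
trivial on a line has $H^0(E(-1))=0$, because restriction to that line shows
that $H^0(E(-t-1))=H^0(E(-t))$ for all $t\geqslant1$.

\begin{lem}\label{lem_line}
Let $V$ be an orthogonal bundle with hyperbolic generic fiber, and let $L$ be a
line. Then $V|_L$ is an orthogonal sum of planes $\cO_L(a)\oplus\cO_L(-a)$,
$a\geqslant0$, in which both summands are isotropic.
\end{lem}

\begin{proof}
Let $\cO_L(a)$ be a summand of $V|_L$ of largest degree, and suppose that $a>0$.
It is isotropic, since $H^0(\cO_L(-2a))=0$. The dual surjection
$V|_L\to\cO_L(-a)$ has a section $\sigma$, because $-a$ is the smallest degree
of a summand. Subtracting $\frac12b(\sigma,\sigma)\colon\cO_L(-a)\to\cO_L(a)$
makes $\sigma$ isotropic. We obtain a plane of the required kind, which splits
off orthogonally.

Repeating this, we are left with a constant form. The generic fiber of $V|_L$
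is hyperbolic, as one sees by saturating a Lagrangian in the stalk of $V$ at the
generic point of $L$. So the constant form is hyperbolic over $k(L)$, and hence
over $k$.
\end{proof}

\section{Construction of a unimodular lattice}\label{section_lattice}

\subsection{Statement of Theorem \ref{thm_lattice}}

In this section $k$ is infinite, and $B$ is a form of dimension $2n$ and degree
$\leqslant d$ over $k[x,y]$ which is hyperbolic over $k(x,y)$. Let $b$ be the
corresponding bilinear form on $\cK^{2n}$. A \emph{lattice} is a locally free
subsheaf $E\subset\cK^{2n}$ of rank $2n$ such that $b(E,E)\subset\cO$. It is
contained in its dual $E^*\subset\cK^{2n}$, and it is \emph{unimodular} if
$E=E^*$. A unimodular lattice is an orthogonal bundle.

\begin{thm}\label{thm_lattice}
There is a unimodular lattice $V$, standard on some line, such that
$c(V)\leqslant22n^2d^2$ and such that
\[ h(\Lambda)\leqslant-\deg(\Lambda\cap V)+2nd \]
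for every $n$-dimensional subspace $\Lambda\subset k(x,y)^{2n}$.
\end{thm}

In \S\S\ref{sub_discriminant}--\ref{sub_isotropic} we show how to enlarge a
lattice which is not unimodular. In \S\ref{sub_hecke} we improve the splitting
type on a line, and in \S\ref{sub_end_lattice} we add up the costs.

\subsection{The discriminant sheaf}\label{sub_discriminant}

We write $\nu=\ch_2$. If $G$ is a torsion sheaf on $\PP^2$, then
\[ \chi(G)=\nu(G)+\tfrac32\deg G\,,\qquad \nu(G(t))=\nu(G)+t\deg G\,.\]
We set $G^\vee=\mathcal Hom(G,\cK/\cO)=\mathcal Ext^1(G,\cO)$. This sheaf is
zero if $G$ has finite length. If $G$ is pure of dimension one, then so is
$G^\vee$, with $\deg G^\vee=\deg G$ and $\nu(G^\vee)=-\nu(G)$.

Let $E$ be a lattice which is not unimodular. Its \emph{discriminant sheaf}
$F=E^*/E$ is pure of dimension one, with
\[ D:=\deg F=-2\deg E\,,\qquad\nu(F)=0\,.\]
The pairing $F\times F\to\cK/\cO$ induced by $b$ identifies $F$ with $F^\vee$.
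The orthogonal of a subsheaf $G\subset F$ is $G^\perp=(F/G)^\vee$. It is
saturated, it depends only on the saturation of $G$, and $G^{\perp\perp}$ is
that saturation. It follows that
\begin{equation}\label{eq_perp}
\nu(G^\perp)\geqslant\nu(G)\,,\quad\text{with equality if $G$ is saturated.}
\end{equation}

We fix an integral curve $C=\{f=0\}$ of degree $e$ in the support of $F$, and we
put $M=\ker(f\colon F\to F(e))$. This is a saturated subsheaf of $F$ and a
nonzero torsion-free $\cO_C$-module.

\begin{lem}\label{lem_socle}
We have $\nu(M\cap M^\perp)\geqslant\nu(M)\geqslant-eD/2$.
\end{lem}

\begin{proof}
The image of $f\colon F(-e)\to F$ is isomorphic to $(F/M)(-e)$, and its
orthogonal is $M$. So \eqref{eq_perp} gives
$\nu(M)\geqslant-\nu(M)-e(D-\deg M)$, which implies the second inequality. As
$M\cap M^\perp=(M+M^\perp)^\perp$, we also have
\[ \nu(M\cap M^\perp)\geqslant\nu(M+M^\perp)=2\nu(M)-\nu(M\cap M^\perp)\,.
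\qedhere\]
\end{proof}

\subsection{Isotropic subsheaves of the discriminant sheaf}\label{sub_isotropic}

\begin{prop}\label{prop_isotropic}
There is a nonzero totally isotropic subsheaf $I\subset F$ with
$\nu(I)\geqslant-2D\deg I$.
\end{prop}

\begin{proof}
If $M\cap M^\perp\neq0$, this sheaf has degree at least $e$, and we take it for
$I$ by Lemma \ref{lem_socle}. So assume that $M\cap M^\perp=0$.

At the generic point $\eta$ of $C$, the module $M_\eta$ is the socle of
$F_\eta$. Hence $M^\perp_\eta=0$ and $F_\eta=M_\eta$. Diagonalizing $E_\eta$
over the discrete valuation ring $\cO_\eta$, we see that the pairing
$M\times M\to\cO_C(e)$ is generically the second residue form of $B$ along $C$.
Since $B$ is hyperbolic, so is this form. In particular it is isotropic. We
denote its dimension by $\rho$, so that $\rho e\leqslant D$.

Let $X$ be the normalization of $C$. Degrees and Euler characteristics on $X$
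are taken over $k$. The degree $e$ of $\cO_X(1)$ is a multiple of the degree of
the field $H^0(\cO_X)$ over $k$, so
\[ e(3-e)/2=\chi(\cO_C)\leqslant\chi(\cO_X)\leqslant e\,.\]
As $C$ is Gorenstein, the conductor $\fc\subset\cO_X$ satisfies
\begin{equation}\label{eq_conductor}
\chi(\cO_X/\fc)=2\bigl(\chi(\cO_X)-\chi(\cO_C)\bigr)\leqslant e(e-1)\,.
\end{equation}
Let $G$ be the $\cO_X$-module generated by $M$ inside $M_\eta$. It is a vector
bundle of rank $\rho$ on $X$, with a quadratic form $q$ taking values in
$\cO_X(e)$. We have $\fc G\subset M\subset G$, and
$\chi(G)\geqslant\chi(M)\geqslant-eD/2$ by Lemma \ref{lem_socle}.

Let $\ell\subset G$ be an isotropic line subbundle of maximal degree. We claim
that
\begin{equation}\label{eq_claim}
\chi(\ell)\geqslant e^2-\tfrac32eD\,.
\end{equation}
If $\chi((G/\ell)(-e))\leqslant0$, then
$\chi(\ell)\geqslant\chi(G)-(\rho-1)e^2$, and \eqref{eq_claim} follows.
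Otherwise $G/\ell$ has a subsheaf $\cO_X(e)$. Its preimage $\Pi\subset G$ is an
extension
\[ 0\longrightarrow\ell\longrightarrow\Pi\overset{\alpha}{\longrightarrow}
\cO_X(e)\longrightarrow0\,.\]
Since $q$ vanishes on $\ell$, we can write $q|_\Pi=\alpha\beta$ with
$\beta\colon\Pi\to\cO_X$. If $\beta$ were nonzero, its kernel would be isotropic
of degree at least $\deg\Pi=\deg\ell+e^2$, contradicting maximality. So $\Pi$ is
totally isotropic.

Let $s$ be the integer with $\deg\ell<se\leqslant\deg\ell+e$. By maximality,
$H^0(\Pi(-s))=0$. Therefore
\[ 0\geqslant\chi(\Pi(-s))=\deg\ell+e^2-2se+2\chi(\cO_X)
\geqslant-\deg\ell+e^2-2e+2\chi(\cO_X)\,.\]
This gives $\chi(\ell)\geqslant e^2-2e+3\chi(\cO_X)\geqslant-e^2/2$, and
\eqref{eq_claim} follows because $e\leqslant D$.

Now $I=\ell\cap M$ is totally isotropic, has degree $e$ as a sheaf on $\PP^2$,
and contains $\fc\ell$. By \eqref{eq_conductor} and \eqref{eq_claim},
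\[ \nu(I)=\chi(I)-\tfrac32e\geqslant-\tfrac32eD-\tfrac12e\geqslant-2eD\,.
\qedhere\]
\end{proof}

\subsection{Hecke modifications along lines}\label{sub_hecke}

\begin{lem}\label{lem_hecke}
Let $V$ be a unimodular lattice and let $L$ be a line. Suppose that all summands
of $V|_L$ have degree at most $d$, and that one of them has degree $a>0$. Then
there is a unimodular lattice $V'$ such that:
\begin{itemize}
\item[(i)] $\deg(V\cap V')=-1$ and $c(V')\leqslant c(V)+6d$;
\item[(ii)] the splitting type of $V'|_L$ is obtained from that of $V|_L$ by
replacing one pair $(a,-a)$ by $(a-1,1-a)$.
\end{itemize}
\end{lem}

\begin{proof}
By semicontinuity, and because $k$ is infinite, there is a line $L'\neq L$ on
which all summands of $V$ have degree at most $d$. Let $o=L\cap L'$. Choose a
plane $\cO_L(a)\oplus\cO_L(-a)\subset V|_L$ as in Lemma \ref{lem_line}, and let
$v$ span the fiber of $\cO_L(-a)$ at $o$.

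By Lemma \ref{lem_line}, $V(d)|_{L'}$ is a direct sum of globally generated
isotropic line bundles. So it has an isotropic section $u$ with
$b(u(o),v)\neq0$, and a section $w$ with $w(o)=v$. The section
\[ 2b(u,w)\,w-b(w,w)\,u \]
of $V(3d)|_{L'}$ is isotropic, and its value at $o$ is a nonzero multiple of $v$.
Its saturation is an isotropic subbundle $\ell\simeq\cO_{L'}(-s)$ of $V|_{L'}$,
with $s\leqslant3d$, whose fiber at $o$ is spanned by $v$.

Let $V^-$ be the kernel of the surjection $V\to\ell^*=\cO_{L'}(s)$. Over the
completed local ring at a point of $L'=\{z=0\}$ we can write
$V=\langle e_1,e_2\rangle\perp U$, where $(e_1,e_2)$ is a hyperbolic pair and
$e_1$ generates $\ell$ on $L'$. Then
\[ V^-=\langle e_1,ze_2\rangle\perp U\,,\qquad
(V^-)^*=\langle z^{-1}e_1,e_2\rangle\perp U\,.\]
So the discriminant sheaf of $V^-$ is a rank two bundle on $L'$, with a
nondegenerate form taking values in $\cO_{L'}(1)$. It has the isotropic subbundle
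$V/V^-\simeq\cO_{L'}(s)$. Hence it has exactly one other isotropic line
subbundle, which is isomorphic to $\cO_{L'}(1-s)$. Let $V'$ be the preimage of
the latter.

Locally $V'=\langle z^{-1}e_1,ze_2\rangle\perp U$, so $V'$ is a unimodular
lattice and $V\cap V'=V^-$. Moreover $\nu(V')-\nu(V)=(1-s)-s$, which proves (i).
The local description shows that $V'|_L$ is the unique unimodular lattice on $L$,
other than $V|_L$, containing the sections of $V|_L$ which are orthogonal to $v$
at $o$. This lattice is obtained by replacing $\cO_L(a)\oplus\cO_L(-a)$ by
$\cO_L(a-1)\oplus\cO_L(1-a)$, which proves (ii).
\end{proof}

\subsection{End of the proof of Theorem \ref{thm_lattice}}\label{sub_end_lattice}

Let $L_\infty$ be the line at infinity. The sheaf $E_0=\cO(-dL_\infty)^{2n}$ is a
lattice with $\nu(E_0)\geqslant0$, and its discriminant sheaf has degree $4nd$.

Suppose that a lattice $E\supset E_0$ is not unimodular, and let $I$ be given by
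Proposition \ref{prop_isotropic}. The double dual of the preimage of $I$ in $E^*$
is a lattice $E'\supset E$ with
\[ \deg E'=\deg E+\deg I\,,\qquad\nu(E')\geqslant\nu(E)-8nd\deg I\,.\]
Lattices have degree at most $0$, with equality exactly for unimodular ones, and
$\deg E_0=-2nd$. So after finitely many steps we reach a unimodular lattice $V_0$
with
\[ E_0\subset V_0\subset E_0^*\simeq\cO(d)^{2n}\,,\qquad
c(V_0)\leqslant16n^2d^2\,.\]

Let $L$ be a line which is not contained in the support of $E_0^*/E_0$. Then
$V_0|_L$ embeds in $\cO_L(d)^{2n}$, so its summands have degree at most $d$. After
at most $nd$ applications of Lemma \ref{lem_hecke} we obtain a unimodular lattice
$V$ which is trivial on $L$, hence standard on $L$ by Lemma \ref{lem_line}. It
satisfies $c(V)\leqslant16n^2d^2+6nd^2\leqslant22n^2d^2$.

Finally, let $\Lambda$ have dimension $n$. By \eqref{eq_sublattice},
\[ \deg(\Lambda\cap E_0)\geqslant\deg(\Lambda\cap V_0)-2nd
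\geqslant\deg(\Lambda\cap V)-3nd\,,\]
and $h(\Lambda)=-\deg(\Lambda\cap E_0)-nd$ by \eqref{eq_height}. This proves
Theorem \ref{thm_lattice}. \qed

\section{Descent to the trivial bundle}\label{section_descent}

\subsection{Statement of Theorem \ref{thm_descent}}

In this section $k$ is arbitrary. After a change of coordinates, $L$ is a fixed
coordinate line.

\begin{thm}\label{thm_descent}
Let $3\leqslant n\leqslant N$ be integers. Let $V$ be an orthogonal bundle of rank
$2n$ on $\PP^2_k$, standard on $L$, with $n\,c(V)\leqslant4N^2$. Then
\[ \lambda(V)\leqslant2N\log N+14N\,.\]
\end{thm}

We describe one step of the descent in \S\ref{sub_extensions}. It requires a
vanishing of sections, which we obtain by deformation in \S\ref{sub_vanishing}.
The steps are assembled in \S\ref{sub_end_descent}.

\subsection{Isotropic extensions}\label{sub_extensions}

Let $V$ be an orthogonal bundle of rank $2n$, and let $A=\cO(-j)$ with
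$j\geqslant0$. We give $A\oplus V\oplus A^*$ the quadratic form $b(v,v)+2aa'$. A
local section $u$ of $V\otimes A$ acts on it by the Eichler transformation
\[ (a,v,a')\longmapsto\bigl(a-b(u,v)-\tfrac12b(u,u)a',\;v+ua',\;a'\bigr)\,.\]
This identifies the additive sheaf $V(-j)$ with the sheaf of isometries which fix
$A$ pointwise and induce the identity on $A^\perp/A=V$. Consequently
$H^1(V(-j))$ classifies the orthogonal bundles with an isotropic subbundle $A$ and
an isometry $A^\perp/A\simeq V$. The same holds on $L$, compatibly with
restriction.

We denote by $W_\xi$ the bundle defined by $\xi\in H^1(V(-j))$. It has rank $2n+2$,
the extension
\begin{equation}\label{eq_extension}
0\longrightarrow V\longrightarrow W_\xi/A\longrightarrow\cO(j)\longrightarrow0
\end{equation}
has class $\xi$, and
\begin{equation}\label{eq_c}
c(W_\xi)=c(V)-j^2\,.
\end{equation}
If the fiber of $V$ at a rational point is hyperbolic, so is the fiber of $W_\xi$.

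\begin{lem}\label{lem_cost}
We have $\lambda(V)\leqslant\lambda(W_\xi)+j$.
\end{lem}

\begin{proof}
Let $I\subset W_\xi$ be a saturated totally isotropic subsheaf of rank $n+1$. If
$A\subset I$, then $I\subset A^\perp$, and $I/A\subset V$ has degree $\deg I+j$.
Otherwise $I\cap A=0$ and the map $I\to A^*=\cO(j)$ is nonzero. Its kernel has rank
$n$ and degree at least $\deg I-j$, and it embeds in $V$.
\end{proof}

\begin{lem}\label{lem_base}
If $H^0(V(-1))=0$ and the fiber of $V$ at some rational point is hyperbolic, then
$c(V)\geqslant0$ and $\lambda(V)\leqslant c(V)$.
\end{lem}

\begin{proof}
By \eqref{eq_RR}, we have $H^2(V(-1))=H^2(V(-2))=0$ and $h^1(V(-1))=c(V)$. We argue
by induction on $c(V)$.

If $c(V)=0$, then $V$ is $0$-regular. Being globally generated of degree zero, it is
trivial. Its form is then constant and hyperbolic, so $\lambda(V)=0$.

If $c(V)>0$, choose a nonzero $\xi\in H^1(V(-1))$. The sequence
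\eqref{eq_extension} shows that $H^0(W_\xi(-1))=0$, and $c(W_\xi)=c(V)-1$. We
conclude by induction and Lemma \ref{lem_cost}.
\end{proof}

\begin{lem}\label{lem_standard}
Let $k$ be infinite, let $V$ be standard on $L$, and let $j\geqslant2$ be even. If
$H^0(V(j-2))=0$, then $W_\xi$ is standard on $L$ for some $\xi\in H^1(V(-j))$.
\end{lem}

\begin{proof}
The classes in $H^1(V(-j)|_L)$ which define a trivial vector bundle on $L$ form a
Zariski open set. We check over $\bar k$ that it is nonempty. Let $s,t$ be
homogeneous coordinates on $L$, and give $\cO_L^3$ the form $X_1^2-X_0X_2$. The
vector $(s^j,s^{j/2}t^{j/2},t^j)$ defines an isotropic subbundle $A=\cO_L(-j)$. The
orthogonal line bundle $A^\perp/A$ is trivial. Adding a constant form of dimension
$2n-1$, we get a trivial orthogonal bundle in which $A^\perp/A\simeq V|_L$ over
$\bar k$.

As $k$ is infinite, the open set has a rational point. It lifts to a class
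$\xi\in H^1(V(-j))$, because $H^2(V(-j-1))\simeq H^0(V(j-2))^*=0$. Then $W_\xi|_L$
is trivial. Its form is constant with a hyperbolic fiber, so $W_\xi$ is standard on
$L$.
\end{proof}

\subsection{Vanishing for general orthogonal bundles}\label{sub_vanishing}

We use two known results over $\C$.
\begin{itemize}
\item[(a)] Let $G$ be an almost simple, simply connected group. The moduli scheme of
$G$-bundles on $\PP^2$ with a trivialization on $L$ and a given second Chern class is
smooth and connected \cite[Proposition 2.25 and \S\S3--4]{BFG}.
\item[(b)] The moduli scheme of torsion-free sheaves on $\PP^2$ of rank $n\geqslant2$
with a trivialization on $L$ and a given $c_2$ is smooth and connected, and its general
member is locally free \cite[\S3]{NY}.
\end{itemize}

Let $\fM=\fM(n,c)$ be the algebraic stack over $\Z[\frac12]$ of orthogonal bundles $V$
of rank $2n$ with $c(V)=c$, together with an isometry
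$V|_L\simeq\cO_L\otimes\HH^{\perp n}$. It is smooth over $\Z[\frac12]$. Indeed, the
obstruction space $H^2((\wedge^2V)(-1))$ is dual to $H^0((\wedge^2V)(-2))$, which
vanishes because $\wedge^2V$ is trivial on $L$.

\begin{prop}\label{prop_vanishing}
Let $n\geqslant3$, $j\geqslant2$ and $c\geqslant nj(j-1)$. Then the open substack of
$\fM_\C$ on which $H^0(V(j-2))=0$ is dense.
\end{prop}

\begin{proof}
We may assume that $\fM_\C$ is nonempty. We have $H^1(\PP^2,\mu_2)=H^1(L,\mu_2)=0$, and
the restriction $H^2(\PP^2,\mu_2)\to H^2(L,\mu_2)$ is bijective. So every point of
$\fM_\C$ lifts, with its trivialization, to a $\Spin_{2n}$-bundle. The vector
representation has Dynkin index $2$, so the lift has second Chern class $c/2$. Thus $c$
is even, and $\fM_\C$ is irreducible by (a). It is now enough to find one point where the
vanishing holds.

Write $c/2=a_1+\dots+a_n$ with all $a_s\geqslant j(j-1)/2=h^0(\cO(j-2))$. Let $Z_s$
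consist of $a_s$ general points. The sum $E$ of the ideal sheaves of the $Z_s$ is trivial
on $L$ and has $H^0(E(j-2))=0$. By (b), the same vanishing holds for a general vector
bundle $E$ of rank $n$ with $c_2=c/2$ which is trivial on $L$. Duality is an involution of
the irreducible moduli scheme of these bundles, so the vanishing also holds for $E^*$. We
take $V=E\oplus E^*$ with its hyperbolic form.
\end{proof}

\begin{cor}\label{cor_lift}
Let $n\geqslant3$ and $j\geqslant2$. Let $V$ be an orthogonal bundle of rank $2n$ over $k$,
standard on $L$, with $c(V)\geqslant nj(j-1)$. Then there are a field $K$ of characteristic
zero and an orthogonal bundle $V'$ of rank $2n$ over $K$, standard on $L$, such that
\[ c(V')=c(V)\,,\qquad H^0(V'(j-2))=0\,,\qquad\lambda(V)\leqslant\lambda(V')\,.\]
\end{cor}

\begin{proof}
Let $(R,\fm)$ be a complete discrete valuation ring with residue field $k$ whose fraction
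field $K$ has characteristic zero: take $k[[t]]$ or a Cohen ring. By
\cite[Th\'eor\`eme 6.3]{LMB}, the $k$-point $V$ of $\fM_R$ lifts to a $k$-point $s$ of a
scheme $S$ which is smooth over $\fM_R$, and hence over $R$. After shrinking $S$, we may
assume that it is integral and has an \'etale map to $\A^g_R$ sending $s$ to the origin of
the special fiber.

The vanishing locus of Proposition \ref{prop_vanishing} is defined over $\Q$, and
$S_K\to\fM_K$ is open. So the closed subset of $S_K$ where the vanishing fails is a proper
subset, and its image in $\A^g_K$ is not dense. Choose a point of $\fm^{\oplus g}$ outside
this image. By Hensel's lemma it lifts to an $R$-point of $S$ through $s$. This gives an
orthogonal bundle $\cV$ on $\PP^2_R$ with $\cV_k\simeq V$. We take $V'=\cV_K$ and apply Lemma
\ref{lem_specialization}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm_descent}}\label{sub_end_descent}

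Fix $N$. For $3\leqslant n\leqslant N$ we set
\[ y_n=\frac{2N}{n}\,,\qquad T_n=n(y_n+1)(y_n+2)=\frac{4N^2}{n}+6N+2n\,.\]
We prove the following statement by descending induction on $n$, for all fields at once. If
$V$ has rank $2n$, is standard on $L$ and satisfies $c(V)\leqslant T_n$, then
\begin{equation}\label{eq_induction}
\lambda(V)\leqslant12N+\sum_{s=n}^{N-1}(y_s+2)\,.
\end{equation}
This implies the theorem, since the right-hand side is at most $14N+2N\log N$.

For $n=N$ we have $T_N=12N$, and Lemma \ref{lem_base} applies. Let $n<N$, and write $c=c(V)$
and $y=y_n$. Let $j\geqslant0$ be the even integer such that
\[ nj(j-1)\leqslant c<n(j+1)(j+2)\,.\]
If $j=0$, then $c<2n\leqslant12N$, and Lemma \ref{lem_base} applies again. So let
$j\geqslant2$. From $j(j-1)\leqslant(y+1)(y+2)$ we get $j\leqslant y+2$.

We claim that $c-j^2\leqslant T_n-y^2$. This is clear if $j\geqslant y$. If $j<y$, then
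\[ c-j^2<(n-1)j^2+3nj+2n\leqslant(n-1)y^2+3ny+2n=T_n-y^2\,.\]
As $(n-1)/n^2\leqslant1/(n+1)$, it follows that
\[ c-j^2\leqslant\frac{4N^2(n-1)}{n^2}+6N+2n\leqslant T_{n+1}\,.\]

Let $V'$ be given by Corollary \ref{cor_lift}, and let $W$ be the extension of $V'$ given by
Lemma \ref{lem_standard}. Then $W$ has rank $2n+2$, is standard on $L$, and has
$c(W)=c-j^2\leqslant T_{n+1}$ by \eqref{eq_c}. By Lemma \ref{lem_cost},
\[ \lambda(V)\leqslant\lambda(V')\leqslant\lambda(W)+y_n+2\,.\]
The induction hypothesis for $W$ gives \eqref{eq_induction}. \qed

\section{Small Lagrangians and small isometries}\label{section_main}

In \S\ref{sub_main} we combine Theorems \ref{thm_lattice} and \ref{thm_descent}. In
\S\ref{sub_isometries} we pass from Lagrangians to isometries.

\subsection{Proof of the main result}\label{sub_main}

\begin{thm}\label{thm_lagrangian}
A form of dimension $2n$ and degree $\leqslant d$ over $k[x,y]$ which is hyperbolic over
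$k(x,y)$ has a Lagrangian of height at most $18\,n^{3/2}d\,(\log(nd)+6)$.
\end{thm}

\begin{proof}
By \S\ref{sub_heights} we may assume that $k$ is infinite. Let $V$ be given by Theorem
\ref{thm_lattice}. Let $n'=\max(n,3)$, and let $V'$ be the sum of $V$ and of $n'-n$ constant
hyperbolic planes. Lemma \ref{lem_cost} with $j=0$ gives $\lambda(V)\leqslant\lambda(V')$.

Put $N=\lceil5n^{3/2}d\rceil\leqslant6n^{3/2}d$. Then $N\geqslant n'$ and
$n'c(V')\leqslant66n^3d^2\leqslant4N^2$. By Theorems \ref{thm_lattice} and \ref{thm_descent},
there is a Lagrangian of height at most
\[ 2N\log N+14N+2nd\leqslant n^{3/2}d\,\bigl(18\log(nd)+12\log6+86\bigr)\,.\]
Finally, $12\log6+86<108$.
\end{proof}

\subsection{Isometries}\label{sub_isometries}

\begin{thm}\label{thm_isometry}
Let $B_1$ and $B_2$ be forms of dimension $n$ and degree $\leqslant d$ over $k[x,y]$ which are
isometric over $k(x,y)$. Then $P^TB_2P=p^2B_1$ for a polynomial $p\neq0$ and a polynomial matrix
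$P$ of degree at most $18\,n^{3/2}d\,(\log(nd)+7)$.
\end{thm}

\begin{proof}
The form $b=B_1\perp(-B_2)$ on $U_1\oplus U_2$, where $U_1=U_2=k(x,y)^n$, is hyperbolic. Let
$\Lambda$ be the Lagrangian given by Theorem \ref{thm_lagrangian}, and put
$\Lambda_s=\Lambda\cap U_s$. The projection of $\Lambda$ to $U_1$ has kernel $\Lambda_2$, and the
orthogonal of its image in $U_1$ is $\Lambda_1$. So $\dim\Lambda_1=\dim\Lambda_2$.

Suppose that this dimension is positive. Choose a vector $v$, with polynomial entries of degree at
most one, such that $b(v,v)\neq0$, $v\notin\Lambda_1^\perp$ and $v\notin\Lambda_2^\perp$. This is
possible because we only have to avoid a hypersurface of degree $4$, and each entry has more than
$4$ possible values. Let $\tau$ be the reflection in $v$. The matrix $b(v,v)\wedge^n\tau$ has
polynomial entries of degree at most $d+2$, so $h(\tau\Lambda)\leqslant h(\Lambda)+d+2$.

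Take $w\in\Lambda_2$ with $b(v,w)\neq0$. If $u\in\Lambda$ and $\tau u\in U_1$, then
\[ 0=b(\tau u,w)=-2\,b(u,v)\,b(v,w)/b(v,v)\,,\]
so $b(u,v)=0$ and $\tau u=u$. Hence $\tau\Lambda\cap U_1=\Lambda_1\cap v^\perp$, which is smaller
than $\Lambda_1$.

After at most $n$ reflections, which increase the height by at most $3nd$, the Lagrangian is the
graph of a matrix $T$ with $T^TB_2T=B_1$. Scale its Pl\"ucker coordinates to be coprime
polynomials, and let $p\neq0$ be the one corresponding to the coordinates of $U_1$. Up to sign, the
entries of $P=pT$ are also Pl\"ucker coordinates, which gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro_squares}]
We may assume that $f\neq0$. The sum of $n$ squares is a Pfister form, so every nonzero value is a
similarity factor. Apply Theorem \ref{thm_isometry} with $B_2$ the identity and $B_1=fB_2$, and take
the first column of $P$.
\end{proof}

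\section{Applications to search bounds in several variables}\label{section_applications}

We treat forms of small dimension in \S\ref{sub_small} and the unbounded triples in
\S\ref{sub_unbounded}. The classification is completed in \S\ref{sub_classification}. We write
$\mathbf x=(x_1,\dots,x_m)$.

\subsection{Hyperbolic forms of dimension at most six}\label{sub_small}

We use the following theorem of van den Dries and Schmidt \cite[\S2]{DS}. Let $K$ be an ultraproduct
of fields $k_s$. Every $f\in K[\mathbf x]$ is represented by polynomials $f_s\in k_s[\mathbf x]$ of
bounded degree. Then an ideal $(f_1,\dots,f_l)$ of $K[\mathbf x]$ is prime if and only if
$(f_{1,s},\dots,f_{l,s})$ is prime for almost all $s$.

\begin{prop}\label{prop_small}
For $i\leqslant3$ and every $m$, the triple $(m,2i,i)$ is bounded.
\end{prop}

\begin{proof}
Otherwise there are a $d$ and hyperbolic forms $B_s$ of dimension $2i$ and degree $\leqslant d$ over
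$k_s[\mathbf x]$, for $s=1,2,\dots$, with no Lagrangian of height at most $s$. We may assume that the
fields $k_s$ are infinite. Let $K$ be a nonprincipal ultraproduct of the $k_s$, and let $B$ be the form
over $K[\mathbf x]$ defined by the $B_s$. It suffices to show that $B$ is hyperbolic over
$K(\mathbf x)$. Indeed, a polynomial basis of a Lagrangian of $B$ then gives Lagrangians of bounded
height for almost all $B_s$.

Diagonalize $B$ over $K(\mathbf x)$ as $\langle a_1,\dots,a_{2i}\rangle$ with $a_l\in K[\mathbf x]$.
This also diagonalizes almost all $B_s$. The polynomial $(-1)^i\prod a_{l,s}$ is a square in
$k_s[\mathbf x]$, so $B$ has trivial discriminant.

The Clifford invariant $\gamma\in\Br(K(\mathbf x))[2]$ of $B$ is a sum of quaternion symbols in $-1$ and
the $a_l$. The same sum $\gamma_s$ vanishes for almost all $s$. Let $\pi\in K[\mathbf x]$ be irreducible.
Writing each $a_l$ as a power of $\pi$ times a cofactor, we represent the residue of $\gamma$ along $\pi$
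by a polynomial $u$ prime to $\pi$. For almost all $s$, the polynomial $\pi_s$ is irreducible and $u_s$
represents the residue of $\gamma_s=0$. So $u_s$ is a square in the function field of $\{\pi_s=0\}$, which
means that the ideal $(\pi_s,z^2-u_s)$ of $k_s[\mathbf x,z]$ is not prime. Hence $(\pi,z^2-u)$ is not
prime, and the residue of $\gamma$ along $\pi$ vanishes.

Thus $\gamma$ is unramified on $\A^m_K$. By Faddeev's exact sequence and induction on $m$, it comes from
$\Br(K)$. It can therefore be computed at a point $o\in K^m$ where no $a_l$ vanishes. For almost all $s$ the
form $\langle a_{l,s}(o_s)\rangle$ is hyperbolic, being a nondegenerate specialization of a hyperbolic form.
So $\langle a_l(o)\rangle$ is hyperbolic and $\gamma=0$.

A form of even dimension less than $8$ with trivial discriminant and trivial Clifford invariant is hyperbolic,
by Merkurjev's theorem and the Arason--Pfister Hauptsatz \cite{Lam}.
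\end{proof}

\subsection{Unbounded triples}\label{sub_unbounded}

Let $Q$ be the set of nonzero polynomials of degree at most $6$ in $\R[x_1,x_2]$ which are sums of three
squares in $\R(x_1,x_2)$. It has empty interior \cite{CT}, and it is dense in the cone of nonnegative
polynomials of degree at most $6$; see \cite[Theorem 0.1]{Ben} for both statements. This cone has nonempty
interior, so \emph{$Q$ is not semialgebraic}.

\begin{prop}\label{prop_unbounded}
The triple $(m,r,i)$ is not bounded in the following cases:
\begin{itemize}
\item[(i)] $m\geqslant2$ and $r\geqslant2i+2$;
\item[(ii)] $m\geqslant3$ and $7\leqslant r\leqslant2i+1$.
\end{itemize}
\end{prop}

\begin{proof}
A variable which does not occur in a form can be removed from a polynomial zero without increasing the degree:
divide by the largest possible power of that variable, and then set it to zero. Zeros are always understood to be
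nontrivial.

(i) For $f\in Q$, consider over $k=\R(t)$ the $r$-dimensional form
\[ \HH^{\perp(i-1)}\perp\langle1,1,1,-f\rangle\perp\langle t,\dots,t\rangle\,.\]
Its Witt index is at least $i$. Suppose that the triple is bounded. By Lemma \ref{lem_coordinates}, there is an $H$,
independent of $f$, such that $\langle1,1,1,-f\rangle\perp\langle t,\dots,t\rangle$ has a zero $(u,w)$ with entries
in $\R[t,x_1,x_2]$ of degree at most $H$ in $x_1,x_2$. We may assume that $t$ does not divide $(u,w)$.

If $t$ divided $u$, it would divide $\sum w_l^2$, and hence $w$. So $u|_{t=0}$ is a zero of
$\langle1,1,1,-f\rangle$ of degree at most $H$. Conversely, a nonzero $f$ of degree at most $6$ for which such a zero
exists lies in $Q$. By the Tarski--Seidenberg theorem $Q$ is semialgebraic, a contradiction.

(ii) For a nonzero $f\in\R[x_1,x_2]$ of degree at most $6$, let $g=f+x_3^2$ and
\[ \varphi_f=\langle1,1,1,1,-g,-g,-g,-g\rangle\,.\]
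This Pfister form is isotropic over $\R(x_1,x_2,x_3)$ if and only if it is hyperbolic, if and only if $g$ is a sum of
four squares. By a theorem of Cassels \cite{Cas64}, for $f$ in a formally real field $E$, the polynomial $f+x_3^2$ is a
sum of four squares in $E(x_3)$ if and only if $f$ is a sum of three squares in $E$. So these conditions are equivalent
to $f\in Q$.

If $r$ is even, consider $\HH^{\perp(i-4)}\perp\varphi_f$. If $r$ is odd, consider $\HH^{\perp(i-3)}\perp\varphi_f'$,
where $\varphi'_f$ is $\varphi_f$ without its last entry. For $f\in Q$ these forms have Witt index $i$. If the triple were
bounded, Lemma \ref{lem_coordinates} would give a zero of $\varphi_f$ over $\R[x_1,x_2,x_3]$ of degree bounded
independently of $f\in Q$. Again $Q$ would be semialgebraic.
\end{proof}

\textbf{Remark:} For $f\in Q$, the forms $\langle1,1,1,1\rangle$ and $\langle g,g,g,g\rangle$ are isometric over
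$\R(x_1,x_2,x_3)$. An isometry of bounded degree would give a zero of $\varphi_f$ of bounded degree. So Theorem
\ref{thm_isometry} has no analogue in three variables.

\subsection{The classification}\label{sub_classification}

\begin{thm}\label{thm_classification}
The triple $(m,r,i)$ is bounded if and only if $m=1$, or $m=2$ and $r\leqslant2i+1$, or $m\geqslant3$ and
$r\leqslant\min(2i+1,6)$.
\end{thm}

\begin{proof}
The triples not listed are unbounded by Proposition \ref{prop_unbounded}.

Let $m=1$. By \cite{Pre}, an isotropic form has a zero of degree bounded in terms of $r$ and $d$. Together with a suitable
coordinate vector it spans a hyperbolic plane, whose orthogonal complement has a basis of bounded degree by Cramer's rule. We
conclude by Witt cancellation and induction on $i$.

If $m\geqslant2$ and $r=2i$, we apply Theorem \ref{thm_lagrangian} or Proposition \ref{prop_small}. Finally, let $B$ have
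dimension $r=2i+1$ and Witt index $i$. Then $B\perp\langle(-1)^{i+1}\det B\rangle$ is hyperbolic of degree $\leqslant rd$,
and its dimension is at most $6$ if $r\leqslant6$. By the even case it has a Lagrangian of bounded height. Intersecting with
the last coordinate hyperplane gives the required subspace, by Lemma \ref{lem_coordinates}.
\end{proof}

\end{document}
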